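\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\MS}{\mathsf{MS}}
\newcommand{\AS}{\mathsf{AS}}
\newcommand{\zorig}{z_{\mathrm{77}}}
\newcommand{\zsrorig}{z_{\mathrm{77sr}}}
\newcommand{\zss}{z_{\mathrm{SS}}}
\newcommand{\zsrss}{z_{\mathrm{SSsr}}}

\title{A short proof of the tight sensitivity bounds\\ for the Lempel-Ziv 77 family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
One character edit can enlarge the Lempel-Ziv 77 factorization of a string by only a small constant factor.
Akagi, Funakoshi, and Inenaga determined this factor, which is $2$ or $3$, for four versions of the factorization and three types of edits.
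We give a short proof that treats the twelve combinations together.
The lower bounds come from a single family of strings, built from two coprime periods.
They are verified by pointing at first occurrences, without computing any factorization of these strings.
The upper bounds come from one splitting lemma and one counting formula.
We also recover all of the accompanying additive bounds, and we correct the statement of one multiplicative bound.

\medskip
\noindent\textbf{keywords:} lossless data compression, Lempel-Ziv factorizations, edit operations, sensitivity
\end{abstract}

\section{Introduction}

Let $C(T)$ be the size of the output of a compressor $C$ on a string $T$.
The \emph{sensitivity} of $C$ is the worst-case growth from $C(T)$ to $C(T')$, where $T'$ arises from $T$ by substituting, inserting, or deleting one character.
For LZ78 the ratio can be polynomial in $|T|$~\cite{LP18}.
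The main theorem of Akagi, Funakoshi, and Inenaga~\cite{AFI23} says that it is a small constant for LZ77~\cite{ZL77} and LZSS~\cite{SS82}, with or without self-references, and identifies the constant:
\begin{equation}\label{eq:c}
c=\begin{cases}
3 & \text{for LZSS under substitutions and deletions,}\\
2 & \text{for LZSS under insertions, and for LZ77 under all edits.}
\end{cases}
\end{equation}
Table~\ref{tbl:results} gives the precise bounds.

\begin{table}[ht]
\centering
\caption{The bounds of~\cite{AFI23} that are reproved in this paper. Here $z=C(T)$, and ``sr'' indicates that self-references are allowed. The factor $c$ is tight as $z\to\infty$. In every row the additive sensitivity is also $\Omega(\sqrt n)$, where $n=|T|$.}
\label{tbl:results}
\medskip
\begin{tabular}{l|c||c|c|c}
\hline
compressor & edit type & factor $c$ & additive upper bound & additive lower bound\\
\hline\hline
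LZ77 $\zorig$ & subst./ins. & 2 & $z-1$ & $z-1$\\
 & deletion & 2 & $z-2$ & $z-2$\\ \hline
LZ77sr $\zsrorig$ & subst./ins. & 2 & $z$ & $z$\\
 & deletion & 2 & $z$ & $z-2$\\ \hline
LZSS $\zss$ & substitution & 3 & $2z-2$ & $2z-O(\sqrt z)$\\
 & insertion & 2 & $z$ & $z-O(\sqrt z)$\\
 & deletion & 3 & $2z-3$ & $2z-O(\sqrt z)$\\ \hline
LZSSsr $\zsrss$ & substitution & 3 & $2z$ & $2z-O(\sqrt z)$\\
 & insertion & 2 & $z+1$ & $z-O(\sqrt z)$\\
 & deletion & 3 & $2z-1$ & $2z-O(\sqrt z)$\\ \hline
\end{tabular}
\end{table}

In~\cite{AFI23} these bounds are spread over ten theorems and an appendix.
The lower bounds use several families of strings, whose greedy factorizations are worked out before and after the edit.
The upper bounds follow the greedy factorization of $T'$ through cases and sub-cases, which are revisited when the version or the edit type changes.
Our proof is shorter for two reasons.

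\begin{itemize}
\item \emph{One string gives all twelve lower bounds.}
It consists of a cheap header and $m$ blocks, each of which can be copied from the header.
After one edit in the header, every block contributes $c$ first occurrences, and each of them forces a factor.
The same string gives all of the $\Omega(\sqrt n)$ bounds.
\item \emph{One formula gives all twelve upper bounds.}
We first cut the edited factor at the edit, and only then look at sources.
Its right half is then handled like any later factor, so a factor that overlaps its own source needs no separate analysis.
\end{itemize}

A second family is needed only for the exact additive constants of LZ77 over small alphabets.
The paper is self-contained.
The results of~\cite{AFI23} on other compressors and measures are separate theorems and are not treated here.

One statement needs a correction.
For self-referencing LZSS, \cite{AFI23} states that the multiplicative sensitivity for insertions has limit superior at most $2$ as $n\to\infty$.
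In fact it equals $5/2$ for all $n\ge5$, because of unary strings (Corollary~\ref{coro:main}).
The additive bound $z+1$ given there is correct, and so is the factor $2$ when the limit is taken in $z$.

\subsection{Related work}

\subsubsection{Sensitivity of LZ77}
Castelli and Lastras-Monta\~no~\cite{CL} had earlier studied the effect of changed symbols on LZ77-like parsings.
Fujie et al.~\cite{FSNI25} determined the additive sensitivity in terms of $n$ to be $\Theta(n^{2/3})$; their upper bound builds on the case analysis of~\cite{AFI23}.
Blocki et al.~\cite{BLY25} bounded the change in the encoded length.
For self-referencing LZ77, Bathie et al.~\cite{BHLZ26} proved $z(T')\le 3z(T)+4k$ under $k$ substitutions, and Inenaga~\cite{Ine26} proved the tight bound $3z(T)+3k-6$ under $k\ge2$ edits.
Both papers quote the single-edit bound from~\cite{AFI23}.

\subsubsection{Ideas taken from earlier work}
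Splitting a factor where its source meets the edit is the idea behind the upper bounds of~\cite{AFI23}.
The optimality of greedy parsing goes back to Lempel and Ziv~\cite{LZ76} (see also~\cite{CLM12}), and Inenaga~\cite{Ine26} uses it for the same purpose as we do.
Counting first occurrences is a standard device, close to the counting of unique substrings that~\cite{AFI23} applies to attractors and bidirectional schemes.

A header followed by growing windows around the edited character appears in~\cite{AFI23,FSNI25,BHLZ26}.
The closest construction to ours is the LZSS string of~\cite{AFI23}.
We replace its header by two periodic strings with coprime periods, which reduces the verification to the Chinese remainder theorem.
We also double the characters of the left half, which makes the same string work for LZ77.
The doubling strings in Appendix~\ref{app:exact} are those of~\cite{AFI23}, with one seed changed.

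\subsection{Paper organization}
Section~\ref{sec:pre} describes the four factorizations in common terms and gives two counting lemmas.
Section~\ref{sec:lz} proves the lower bounds and then the upper bounds, and Section~\ref{sec:concl} concludes.
The exact additive lower bounds for LZ77 are verified in Appendix~\ref{app:exact}.

\section{Preliminaries}\label{sec:pre}

\subsection{Strings and factorizations}

A \emph{segment} of a string $T$ is an interval of positions, which we denote by the string it spells.
A \emph{source} of a segment $P$ is a segment that spells the same string and
\begin{itemize}
\item starts before $P$ starts, in the versions with self-references;
\item ends before $P$ starts, in the versions without self-references.
\end{itemize}
A segment is a \emph{copy} if it is empty or has a source.
If $S$ is a source of $P$, then each subsegment of $P$ has the corresponding subsegment of $S$ as a source.

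For LZ77, the \emph{core} of a non-empty segment $P$ is $P$ without its last character.
For LZSS, it is $P$ itself if $|P|\ge2$, and is empty otherwise.
A \emph{phrase} is a non-empty segment whose core is a copy.
Single characters and non-empty copies are phrases.
Every non-empty subsegment of a phrase is a phrase, since its core lies in the core of that phrase.

Each of the four factorizations $T=f_1\cdots f_z$ is obtained by scanning $T$ from the left and always taking the longest phrase as the next \emph{factor}.
This is a restatement of the definitions in~\cite{AFI23}.
We write $\zorig$ and $\zss$ for the number of factors without self-references, $\zsrorig$ and $\zsrss$ for the number with them, and $C$ for any of the four.
Note that $|f_1|=1$.

The first lemma bounds $C(T)$ from above, and the second from below.

\begin{lemma}[\cite{LZ76,CLM12}]\label{lem:greedy}
If $T$ can be cut into $r$ phrases, then $C(T)\le r$.
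\end{lemma}

\begin{proof}
If a factor starts inside one of these phrases, then the rest of that phrase is itself a phrase, so the factor extends at least to its end.
Hence at most one factor starts in each of the $r$ phrases.
\end{proof}

A non-empty segment is \emph{new} if it is the leftmost occurrence of the string it spells.
In all four versions, a new segment cannot lie inside a copy.

\begin{lemma}\label{lem:new}
Suppose that $T$ has $r$ distinct new segments. Then $C(T)\ge r$ if either
\begin{enumerate}
\item[(a)] they are pairwise disjoint, or
\item[(b)] $C\in\{\zss,\zsrss\}$, each has length at least $2$, and any two share at most one position.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A factor without its last character is a copy, so each new segment contains the last position of some factor.
(b) An LZSS factor of length at least $2$ is a copy, so each of the segments contains two adjacent positions of different factors. No two segments contain the same such pair.
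\end{proof}

\subsection{Worst-case sensitivity}

Fix an edit type $\mathrm{e}\in\{\mathrm{sub},\mathrm{ins},\mathrm{del}\}$.
Following~\cite{AFI23}, the multiplicative and additive sensitivities of $C$ are
\[
\MS_{\mathrm e}(C,n)=\max\, C(T')/C(T),\qquad
\AS_{\mathrm e}(C,n)=\max\,\bigl(C(T')-C(T)\bigr),
\]
where $T$ ranges over the strings of length $n$, and $T'$ over the results of one edit of type $\mathrm e$ on $T$.
We assume $n\ge2$, so that $C(T)\ge2$.
As in the LZSS bounds of~\cite{AFI23}, the alphabet may grow with $n$ unless we say otherwise.
Throughout, $c$ is the constant~\eqref{eq:c} for the version and edit type at hand.

\section{LZ77 and LZSS factorizations with/without self-references}\label{sec:lz}

\subsection{Lower bounds for the sensitivity of $\zorig$, $\zsrorig$, $\zss$, and $\zsrss$}

\begin{theorem}\label{theo:lower}
For every sufficiently large $n$ there is a string $T$ of length $n$ with the following property.
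For each of the four versions $C$ we have $z=C(T)=\Theta(\sqrt n)$, and for each edit type some edit of that type gives
\[
C(T')\ge cz-O(\sqrt z).
\]
Consequently, $\liminf_{n\to\infty}\MS_{\mathrm e}(C,n)\ge c$ and $\AS_{\mathrm e}(C,n)=\Omega(\sqrt n)$.
\end{theorem}

\begin{proof}
Let $p\ge2$ and $m=p(p+1)$.
We use $2p+3$ distinct characters: $x$, $y$, the characters $a_k$ with $k$ read modulo $p$, and the characters $b_k$ with $k$ read modulo $p+1$.
Put
\[
B_k=a_k^2\,a_{k-1}^2\cdots a_1^2\;x\;b_1b_2\cdots b_k,
\qquad
W=B_m\cdot B_1B_2\cdots B_m .
\]
We call the leading $B_m$ the \emph{header}, and the following $B_1,\dots,B_m$ the \emph{blocks}.
We have $|W|=(3/2+o(1))p^4$.
Take the largest $p$ with $|W|\le n$.
For large $n$ we have $n\le2|W|$, and we let $T$ be the prefix of $WW$ of length $n$.

The header equals $(a_p^2\cdots a_1^2)^{p+1}\,x\,(b_1\cdots b_{p+1})^p$.
Spelling out the first period on each side and copying the others one at a time cuts it into $3p+1+2p$ phrases.
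Each block is a copy from the header, and the part of $T$ after $W$ is a copy too.
By Lemma~\ref{lem:greedy},
\begin{equation}\label{eq:cheap}
C(T)\le m+5p+2 .
\end{equation}

To obtain $T'$, we replace the $x$ of the header by $y$, or delete it, or insert $y$ immediately before it.
For $1\le k\le m$, consider three segments at block $B_k$:
\[
\cdots\ \underbrace{b_{k-1}\;a_k}_{J_k}\ \underbrace{a_k\,a_{k-1}^2\cdots a_1^2\;x}_{L_k}\ b_1\cdots b_k\ \cdots,
\qquad R_k=x\,b_1\cdots b_k .
\]
Thus $J_k$ straddles the left border of the block (the header ends with $b_m=b_0$), while $L_k$ ends and $R_k$ starts at its $x$.
\begin{itemize}
\item \emph{$J_k$ is new, in both $T$ and $T'$.}
Up to the end of the last block, a $b$ is followed by an $a$ only at the left borders of blocks.
The pairs $b_{k-1}a_k$ for $1\le k\le m$ are distinct, since $p$ and $p+1$ are coprime.
\item \emph{$L_k$ is new in $T'$.}
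It consists of $2k-1$ $a$'s and an $x$.
An earlier $x$ either follows $y$, or lies in a block $B_i$ with $i<k$, where it follows a run of only $2i\le 2k-2$ $a$'s.
\item \emph{$R_k$ is new in $T'$ after the substitution or the deletion.}
Every earlier $x$ then lies in a block $B_i$ with $i<k$, where it is followed by a run of only $i$ $b$'s.
\end{itemize}
The $2m$ segments $J_k,L_k$ are pairwise disjoint, so $C(T')\ge2m$ in all twelve cases by Lemma~\ref{lem:new}(a).
The segment $R_k$ meets only $L_k$ and $J_{k+1}$, in one position each, and all of the segments have length at least $2$.
So Lemma~\ref{lem:new}(b) gives $C(T')\ge3m$ for LZSS after the substitution or the deletion.
In every case $C(T')\ge cm$.

Finally, the segments $J_k$ show that $C(T)\ge m$.
With~\eqref{eq:cheap} this gives $z=m+O(\sqrt m)$, and $m=\Theta(\sqrt n)$.
\end{proof}

For LZ77 the error term can be made constant, even over three characters.

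\begin{theorem}\label{theo:exact}
For each $z\ge3$, each $C\in\{\zorig,\zsrorig\}$, and each edit type, there are strings $T,T'$ with $C(T)=z$ that satisfy:\\
\textbf{substitutions and insertions:} $C(T')\ge2z-1$ if $C=\zorig$, and $C(T')\ge2z$ if $C=\zsrorig$.\\
\textbf{deletions:} $C(T')\ge2z-2$.\\
The strings are at most ternary for $\zorig$ and binary for $\zsrorig$.
\end{theorem}

\begin{proof}
See Appendix~\ref{app:exact}.
\end{proof}

\subsection{Upper bounds for the sensitivity of $\zorig$, $\zsrorig$, $\zss$, and $\zsrss$}

We write every edit as
\[
T=XuY,\qquad T'=XvY,\qquad |u|,|v|\le1,
\]
with $u$ empty for an insertion and $v$ empty for a deletion.
In this notation, $c=2$ for LZ77 and $c=2+|u|$ for LZSS.
We regard the positions of $X$ and $Y$ as belonging to both strings.
The edit preserves their order, so a copy remains a copy when it and its source each lie within $X$ or within $Y$.
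In particular, a phrase within $X$ remains a phrase.
So does a phrase within $Y$ whose core is empty or has a source within $X$.

\begin{lemma}\label{lem:split}
A phrase $P$ of $T$ that lies within $Y$ can be cut into at most $c$ phrases of $T'$.
\end{lemma}

\begin{proof}
We may assume that the core $K$ of $P$ is non-empty.
Cut a source of $K$ into its parts within $X$, $u$, and $Y$, and cut $K=K_1K_2K_3$ correspondingly.
Then $K_1$ and $K_3$ are copies in $T'$, and $|K_2|\le|u|\le1$.
For LZSS we have $P=K$, and we use the pieces $K_1\mid K_2\mid K_3$.
For LZ77 we have $P=Kd$ with a character $d$, and we use $K_1K_2\mid K_3d$.
In both cases the non-empty pieces are phrases of $T'$, and there are at most $c$ of them.
\end{proof}

\begin{theorem}\label{theo:upper}
Let $|T|\ge2$ and $z=C(T)$. After one edit, $C(T')$ is at most:
\begin{center}
\begin{tabular}{l|cccc}
 & $\zorig$ & $\zsrorig$ & $\zss$ & $\zsrss$\\ \hline
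\textbf{substitutions} & $2z-1$ & $2z$ & $3z-2$ & $3z$\\
\textbf{insertions} & $2z-1$ & $2z$ & $2z$ & $2z+1$\\
\textbf{deletions} & $2z-2$ & $2z$ & $3z-3$ & $3z-1$
\end{tabular}
\end{center}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:greedy} it suffices to cut $T'$ into that many phrases.
An insertion at either end of $T$ leaves all factors as phrases and gives $C(T')\le z+1\le 2z-1$, so we exclude it.

Let $f_j=wuw'$ be the factor of $T$ that contains position $|X|+1$, with $w$ within $X$ and $w'$ within $Y$. Then
\[
T'=f_1\cdots f_{j-1}\cdot wv\cdot w'\cdot f_{j+1}\cdots f_z .
\]
The factors before $f_j$ remain phrases, and each factor after it costs at most $c$ phrases by Lemma~\ref{lem:split}.
The two middle parts cost at most $h$ and $t$ phrases, respectively, where $h$ and $t$ are as follows.
\begin{itemize}
\item The segment $w$ is a proper prefix of $f_j$, hence a copy, and it remains one in $T'$.
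So we can take $h=1$ for LZ77 and $h=1+|v|$ for LZSS.
\item The segment $w'$ is empty or a phrase of $T$, so Lemma~\ref{lem:split} allows $t=c$.
Without self-references we can take $t=1$: a source of the core of $f_j$ ends before $f_j$ starts, so the core of $w'$ is empty or has a source within $X$.
\end{itemize}
Altogether,
\begin{equation}\label{eq:count}
C(T')\le (j-1)+h+t+c(z-j).
\end{equation}

For $j\ge2$, the right-hand side is at most $1+h+t+c(z-2)$.
This is exactly the claimed bound in every entry except deletions for $\zorig$.
For that entry, \eqref{eq:count} reads $2z+1-j$, which suffices if $j\ge3$.
If $j=2$, then $|f_2|\le2$, because its core must occur in $f_1$.
Hence $|ww'|\le1$, and we get $1+1+2(z-2)=2z-2$.

For $j=1$ we have $u=f_1$, since $|f_1|=1$.
Thus $w$ and $w'$ are empty and $C(T')\le|v|+c(z-1)$, which is within the claimed bounds for substitutions and deletions.
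\end{proof}

Theorems~\ref{theo:lower}--\ref{theo:upper} give every entry of Table~\ref{tbl:results}.
In terms of $n$, they give the following.

\begin{corollary}\label{coro:main}
In all cases other than insertions for $\zsrss$, we have $\MS_{\mathrm e}(C,n)\le c$ for all $n\ge2$, and $\lim_{n\to\infty}\MS_{\mathrm e}(C,n)=c$.
For insertions and $\zsrss$, the ratio $C(T')/C(T)$ is at most $2+1/C(T)$, the constant $2$ is best possible, and $\MS_{\mathrm{ins}}(\zsrss,n)=5/2$ for all $n\ge5$.
\end{corollary}

\begin{proof}
Only the value $5/2$ remains to be shown.
It is an upper bound because $C(T)\ge2$.
It is attained by $T=\mathtt{a}\mid\mathtt{a}^{n-1}$ and $T'=\mathtt{a}\mid\mathtt{a}\mid\mathtt{b}\mid\mathtt{aa}\mid\mathtt{a}^{n-4}$, where the bars show the factorizations.
\end{proof}

\section{Concluding remarks and future work}\label{sec:concl}

The constants $2$ and $3$ have the same explanation on both sides.
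An edit cuts a source into a left part, at most one character, and a right part.
LZSS may pay for the middle character separately, whereas LZ77 attaches it to the left part.
Correspondingly, new segments that overlap in one character count separately for LZSS, whereas LZ77 needs disjoint ones.

Our arguments leave an additive gap of $O(\sqrt z)$ for LZSS, and a gap of $2$ for deletions in self-referencing LZ77.
It would be interesting to close them by equally short arguments.

\appendix

\section{Omitted proofs}

\subsection{Proof for Theorem~\ref{theo:exact} (exact additive lower bounds for LZ77)}\label{app:exact}

\begin{proof}
Choose a seed $t_1\in\{\mathtt{0},\mathtt{000}\}$, let $t_{k+1}=t_kt_k\mathtt{1}$, and let $T=t_z$.
For $k\ge2$, the string $t_k$ starts with $\mathtt0$ and ends with $\mathtt{01}^{k-1}$, and its other runs of $\mathtt1$'s are shorter than the final one.

Each step of the recursion appends the phrase $t_k\mathtt1$.
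The string $t_2$ consists of two phrases: $\mathtt{0}\mid\mathtt{01}$ for the first seed, and $\mathtt{0}\mid\mathtt{000001}$ for the second, which we use only with self-references.
So $C(T)\le z$.
The first character and the final runs of the prefixes $t_2,\dots,t_z$ are disjoint new segments, so $C(T)=z$.

We edit $T$ within $t_2$, and write $t_k'$ for the edited prefix $t_k$ ($k\ge2$).
The table lists the edits, and cuts $t_3'$ into $s$ new segments.
\begin{center}
\begin{tabular}{l|c|l|l|c}
version & seed & edit & $t_3'$ & $s$\\ \hline
$\zorig$ & $\mathtt0$ & replace position 1 by $\mathtt2$ & $\mathtt{2|0|1|00|11}$ & 5\\
$\zorig$ & $\mathtt0$ & insert $\mathtt2$ after position 1 & $\mathtt{0|2|01|00|11}$ & 5\\
both & $\mathtt0$ & delete position 1 & $\mathtt{0|1|00|11}$ & 4\\
$\zsrorig$ & $\mathtt{000}$ & replace position 2 by $\mathtt1$ & $\mathtt{0|1|00|001|00000|011}$ & 6\\
$\zsrorig$ & $\mathtt{000}$ & insert $\mathtt1$ after position 1 & $\mathtt{0|1|00|0001|000000|11}$ & 6
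\end{tabular}
\end{center}
In no case is $t_k$ a suffix of $t_k'$.
This is clear for substitutions and deletions.
After an insertion, the suffix of length $|t_k|$ starts with the inserted character, which is not $\mathtt0$.

For $2\le k\le z-2$ we have
\[
t_{k+2}'=\underbrace{t_k'\,t_k\,\mathtt1}_{t_{k+1}'}\ t_k\,t_k\,\mathtt{11}.
\]
We claim that the part after $t_{k+1}'$ contains two disjoint new segments, namely its prefix $t_k\mathtt0$ and its suffix $\mathtt1^{k+1}$.
The suffix is new because all earlier runs of $\mathtt1$'s are shorter.
In any occurrence of $t_k\mathtt0$, the part $t_k$ ends with a maximal run of exactly $k-1$ $\mathtt1$'s.
The only such runs in $t_{k+1}'$ are the final run of $t_k'$ and, if $k=2$, possibly a $\mathtt1$ placed at position $2$ by the edit.
The string $t_k$ cannot end at the former, as it is not a suffix of $t_k'$, nor at the latter, as $|t_k|\ge3$.
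This proves the claim.

Lemma~\ref{lem:new}(a) now gives $C(T')\ge s+2(z-3)$, which is $2z-1$, $2z-2$, and $2z$ for $s=5$, $4$, and $6$, respectively.
\end{proof}

\end{document}
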